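# Globally Super-Critical Hopf Bifurcation in the Rössler Model

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The cubic term of an amplitude equation decides whether a Hopf bifurcation is super-critical or sub-critical, but it says nothing about distant orbits. For the Rössler model with parameters $a,b,c>0$ we turn this local criterion into a global one. We prove that there is an absolute constant $\varepsilon_*>0$ such that, whenever $b\le\varepsilon_*c^2$ and the inner equilibrium is linearly stable or marginal, every bounded solution tends to an equilibrium. Past the Hopf threshold, over a range that reaches far from onset, there is exactly one periodic orbit, and every bounded solution tends to it or to an equilibrium. Its radius is given by an amplitude equation summed to all orders in the amplitude, in terms of a Bessel function of imaginary order. We also give the cubic coefficient in closed form for all positive parameters.

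## I: INTRODUCTION

A Hopf bifurcation is super-critical when the small cycle it creates is stable and appears after the equilibrium has lost stability. Das, Banerjee and Bhattacharjee [1] used the renormalization group (RG) [2] to compute the cubic coefficient that decides this question in three dimensions, and applied it to the Lorenz and Rössler models. It is the first Lyapunov coefficient of centre-manifold theory [3].

For the Lorenz model the local question is settled. The bifurcation is sub-critical for all admissible parameters [4,5], so the super-critical regime reported in [1] at large Prandtl number does not occur.

For the Rössler model, local Hopf analyses go back to Gardini [6] and Magnitskii [7]. Barrio, Blesa, Dena and Serrano [8] located the bifurcation explicitly and studied its character numerically. Small cycles and tori near the zero-Hopf points have been found by averaging [9,10]. Computer-assisted proofs follow particular periodic orbits through period doubling [11], and extremum arguments localize periodic orbits [12]. To our knowledge, none of this work excludes large cycles or chaos coexisting with the stable equilibrium up to the Hopf threshold, or proves that the cycle beyond it is the only one.

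We prove both statements when $b/c^2$ is small. The result holds in the whole phase space and is uniform in $0<c<\infty$.

Sec. II states the local and global criteria. Sec. III sums the amplitude equation. Sec. IV treats small and moderate amplitudes, and Sec. V treats large ones. Sec. VI is a summary, and the Appendix derives the cubic coefficient.

## II: THE CRITERION, LOCAL AND GLOBAL

The Rössler model is

$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c),\tag{1}$$

with $a,b,c>0$. For $c^2>4ab$ it has two equilibria,

$$P_\pm=(az_\pm,-z_\pm,z_\pm),\qquad z_\pm=\frac{c\pm\sqrt{c^2-4ab}}{2a}.$$

Let $p$ be either of $z_\pm$ and put $q=c-ap$, so that $pq=b$. In the variables $X=x-ap$, $Y=y+p$, $u=z/p$,

$$\dot X=-Y-p(u-1),\qquad \dot Y=X+aY,\qquad \dot u=q+(X-q)u.\tag{2}$$

The characteristic polynomial at the equilibrium is

$$\chi(\mu)=\mu^3+(q-a)\mu^2+(1+p-aq)\mu+q-ap .$$

Its roots satisfy

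$$\Delta:=(\mu_1+\mu_2)(\mu_1+\mu_3)(\mu_2+\mu_3)=a(1+q^2-aq)-b.\tag{3}$$

Put $\kappa=a/q$. A Hopf point, with eigenvalues $\pm i\omega$ and $-\lambda$, is characterized by

$$\Delta=0,\qquad \omega^2=1+\kappa-a^2>0,\qquad \lambda=q-a\ne0 .$$

**Theorem 1 (local criterion).** *At a Hopf point the amplitude in $Y\simeq Ae^{i\omega t}+\mathrm{c.c.}$ obeys $d|A|/dt=\ell|A|^3$ to third order, where*

$$\ell=-\frac{a(1+\kappa)F}{2\kappa^2(1-\kappa)\,\omega^2(\lambda^2+\omega^2)(\lambda^2+4\omega^2)},\tag{4}$$

$$F=3\kappa^2(1-\kappa^2)+a^2(3+4\kappa^2+\kappa^3)+a^4(\kappa^2-4\kappa-1).$$

*If $\lambda>0$, then $\ell<0$. Thus a stable equilibrium of (1) can lose stability at a Hopf point only super-critically.*

Equation (4) is derived in the Appendix. If $\lambda>0$, then $0<\kappa<1$. As a function of $a^2\in[0,1+\kappa]$, $F$ is then concave, with positive end values $3\kappa^2(1-\kappa^2)$ and $(1+\kappa)(2-\kappa)(1-\kappa)^2$. This gives $\ell<0$. For $\kappa>1$ both signs occur, and $F=0$ is the generalized Hopf curve found numerically in [8].

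On the line $a=b$ used in [1], $\Delta=aq\lambda$. That line therefore contains no Hopf point with $\lambda\ne0$, and the two Rössler parameter sets classified in [1] are not bifurcation points of this kind.

Theorem 1 is a standard normal-form computation, and we claim no priority for it. Our main result is the next one. From now on $p=z_-$ and $q=az_+$, and $\Delta$ refers to $P_-$. A solution is called bounded if it is bounded for $t\ge0$. We write $I_\nu$ for the modified Bessel function.

**Theorem 2 (global criterion).** *For every $K\ge2$ there is $\varepsilon_0>0$ such that the following holds whenever*

$$0<a\le b,\qquad a(1+c^2)\le Kb,\qquad \varepsilon:=b/c^2\le\varepsilon_0.\tag{5}$$

*(i) If $\Delta\le0$, every bounded solution of (1) tends to $P_-$ or $P_+$.*

*(ii) If $\Delta>0$, there is exactly one periodic orbit, and it is hyperbolic and attracting. Every bounded solution tends to it, to $P_-$ or to $P_+$. Its period is $2\pi+O(\varepsilon)$, and along it $R=(X^2+Y^2)^{1/2}$ satisfies*

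$$\frac{2(1+q^2)}{R^2}\left[\frac{\pi q}{\sinh\pi q}\,|I_{iq}(R)|^2-1\right]=\frac{a(1+q^2)}{b}+O(\varepsilon).\tag{6}$$

Here and below, constants and error bounds depend only on $K$. The point $P_+$ is always unstable, because $\chi(0)<0$ there. The theorem covers the line $a=b$ of [1]: for fixed $c$ and small $a=b$ there is exactly one periodic orbit.

On the stable side, the first two conditions in (5) hold automatically.

**Corollary.** *There is an absolute constant $\varepsilon_*>0$ with the following property. If $b\le\varepsilon_*c^2$, and $P_-$ exists and has no eigenvalue with positive real part, then every bounded solution tends to an equilibrium.*

*Proof.* The hypothesis gives $q\ge a$, $1+p-aq\ge0$ and $\Delta\le0$. Hence $b\ge a(1+q(q-a))\ge a$. If $c\le4$, then $a(1+c^2)\le17b$.

If $c>4$, then $q\ge c/2$ gives $a\le1/q+b/q^2\le1\le q/2$ for small $\varepsilon_*$. Hence $b\ge a(1+c^2/8)$. In both cases Theorem 2 applies with $K=17$. ∎

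The proof of Theorem 2 uses two exact identities. Define

$$H=\tfrac12(X^2+Y^2)+p(u-1-\ln u),\qquad M=\tfrac12\big[(x-c)^2+y^2\big]+z .$$

Direct differentiation gives

$$\dot H=aY^2-b\,\frac{(u-1)^2}{u},\tag{7}$$

$$\dot M=ay^2+cy+b=a(y+z_-)(y+z_+).\tag{8}$$

Throughout, $\Lambda$ denotes the forward limit set of a bounded solution. It is compact and invariant, and it lies in $z>0$. Indeed, a solution with $z(0)\le0$ has $z<0$ for all $t<0$, and then

$$\frac{d}{dt}\big(\ln|z|-y-ax\big)=\frac bz+az-c\le-c .$$

The bracket would tend to $+\infty$ as $t\to-\infty$, which is impossible on a compact set.

Finally, put $L=(1+q^2)^{1/2}$ and $\sigma=aL^2/b$. From (5) we have $a\le K\varepsilon$ and $ab/c^2\le K\varepsilon^2$. Therefore

$$q=c\,(1+O(\varepsilon^2)),\qquad \frac{z_-}{z_+}=O(\varepsilon^2),\qquad \sigma\le K,\qquad a+\frac pL=O\!\left(\frac{\varepsilon q}{L}\right).\tag{9}$$

In particular, $1/z_+=a/q=O(\varepsilon)$.

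## III: AMPLITUDE EQUATION TO ALL ORDERS

In this Section we expand in the coupling but not in the amplitude. If the terms $p(u-1)$ and $aY$ are dropped from (2), the point $(X,Y)$ rotates uniformly. The last equation then has the periodic solution

$$u_0(X,Y)=q\int_0^\infty \exp\big[-q\tau+X\sin\tau+Y(1-\cos\tau)\big]\,d\tau.\tag{10}$$

Let $\langle\cdot\rangle$ denote the average over the circle of radius $R$. Averaging $d(\ln u_0)/dt=X-q+q/u_0$ gives $\langle1/u_0\rangle=1$. Hence

$$\big\langle (u_0-1)^2/u_0\big\rangle=\langle u_0\rangle-1.\tag{11}$$

By (10), $\langle u_0\rangle=q\int_0^\infty e^{-q\tau}I_0(2R\sin\frac\tau2)\,d\tau$. Two integrations by parts show that the numbers $j_n=q\int_0^\infty e^{-q\tau}\sin^{2n}\frac\tau2\,d\tau$ obey

$$2(q^2+n^2)\,j_n=n(2n-1)\,j_{n-1}.$$

Expanding $I_0$, we obtain

$$\langle u_0\rangle=\sum_{n\ge0}\binom{2n}{n}\frac{(R/2)^{2n}}{\prod_{j=1}^n(q^2+j^2)}=\frac{\pi q}{\sinh\pi q}\,|I_{iq}(R)|^2.\tag{12}$$

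The last equality is the classical series for a product of Bessel functions [13, Eq. 10.31.3].

Averaging (7) now suggests the amplitude equation

$$\frac{dR}{dt}=\frac{aR}{2}-\frac bR\left[\frac{\pi q}{\sinh\pi q}\,|I_{iq}(R)|^2-1\right].\tag{13}$$

With $r=R/L$, its right side has the sign of $\sigma-\Phi(r)$, where

$$\Phi(r)=\frac{2(\langle u_0\rangle-1)}{r^2}=1+\frac34\,\frac{1+q^2}{4+q^2}\,r^2+\cdots .$$

Every coefficient of this even series is positive. Hence, for all $q>0$,

$$\Phi''\ge\tfrac38,\qquad \Phi\ge1+\tfrac3{16}r^2.\tag{14}$$

For fixed $r<1$, moreover,

$$\lim_{q\to\infty}\Phi(r)=2r^{-2}\big[(1-r^2)^{-1/2}-1\big].\tag{15}$$

Equation (13) is so far formal. The next two Sections prove that it accounts for every limit set other than $P_+$.

## IV: SMALL AND MODERATE AMPLITUDES

We first show that a limit set is either of moderate size or very large. The argument examines the maximum of a function on an invariant set, as in the localization method of [12]. Put $R_\Lambda^2=2\max_\Lambda H$.

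**Lemma 1.** *There are positive constants $r_1,\delta,q_1,\theta$, depending only on $K$, with the following properties. Let $r_*=r_1$ if $q\le q_1$, and $r_*=1-\delta$ if $q>q_1$. Then $\Phi(r_*)\ge K+1$. For small $\varepsilon$, either $R_\Lambda<Lr_*$ or $R_\Lambda\ge\theta z_+$.*

*Proof.* Write $R=R_\Lambda$ and $r=R/L$. Suppose that $r\ge\frac12$ and $R<\theta z_+=\theta q/a$. Take a solution in $\Lambda$ on which $H$ is maximal at $t=0$.

Since $\dot H(0)=0$ and $u-1-\ln u\le(u-1)^2/u$, Eq. (7) gives

$$R^2(1-2a/q)\le X(0)^2+Y(0)^2\le R^2.\tag{16}$$

Since $H(0)\ge H(-4\pi)$, it also gives

$$\int_{-4\pi}^0\frac{(u-1)^2}{u}\,dt\le\frac{4\pi aR^2}{b}.$$

Consequently,

$$\int_{-4\pi}^0\Big(u+\frac1u\Big)dt\le C_1r^2,\qquad C_1=4\pi(K+8).\tag{17}$$

Using $|u-1|\le1+(u-1)^2/u$, we also find

$$\int_{-4\pi}^0\big(p|u-1|+a|Y|\big)\,dt\le4\pi R\,(2p/L+\theta+a).$$

Let $\delta\le\frac1{10}$ be given. For small $\theta$ and $\varepsilon$, this bound, (16) and variation of constants in (2) yield a phase $\varphi$ such that

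$$|X(t)-R\cos(t+\varphi)|\le\delta R\qquad(-4\pi\le t\le0).\tag{18}$$

*Excluding $r\ge r_1$.* Choose $t_0\in[-4\pi+1,-\pi-1]$ with $t_0+\varphi\equiv-\pi/2 \pmod{2\pi}$. For $|t-t_0|\le1$, Eq. (18) gives $\int_t^{t+\pi}X\ge R/2$. Since $d(\ln u)/dt>X-q$, we obtain, for $r\ge2\pi$,

$$\ln u(t+\pi)-\ln u(t)\ge R/2-\pi q\ge r/2-\pi .$$

Thus $u(t+\pi)+1/u(t)\ge2e^{r/4-\pi/2}$. Integrating over $t$ and using (17) gives $4e^{r/4-\pi/2}\le C_1r^2$. This fails for all $r\ge r_1$, with $r_1$ depending only on $K$. We also take $3r_1^2/16\ge K$, so that $\Phi(r_1)\ge K+1$.

*Excluding $1-\delta\le r\le r_1$ for large $q$.* By (18), $X\ge(1-3\delta)q$ on an interval of length $2\sqrt\delta$. On that interval $\dot u\ge q(1-3\delta u)$. If $q\ge\delta^{-3/2}$, then $u\ge1/(4\delta)$ on its second half, so $\int u\,dt\ge1/(4\sqrt\delta)$. This contradicts (17) once $\delta$ is small in terms of $C_1r_1^2$.

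We fix such a $\delta$, small enough that the limit (15) at $r=1-\delta$ exceeds $K+2$. We then fix $\theta$. Finally we choose $q_1\ge\delta^{-3/2}$ so that $q>q_1$ implies $\Phi(1-\delta)\ge K+1$ and $L\le(1+\delta/4)q$. ∎

**Lemma 2.** *Let $\varepsilon$ be small. If $\Delta>0$, there is a hyperbolic attracting periodic orbit with period $2\pi+O(\varepsilon)$ that satisfies (6). Every limit set with $R_\Lambda<Lr_*$ is either $\{P_-\}$ or, when $\Delta>0$, this orbit.*

*Proof.* Put $v=(X,Y)/L$ and $v^\perp=(-v_2,v_1)$.

*Uniform bounds.* On the disc $|v|\le r_*+\delta/2$, the functions $u_0$ and $1/u_0$ and their $v$-derivatives up to order seven are bounded uniformly in $q$. To see this, note that each derivative in (10) brings a factor of size at most $L\min(\tau,2)$. For $q\le q_1$, the exponent in (10) differs from $-q\tau$ by a bounded amount. For $q>q_1$, it lies between $-2q\tau$ and $-\delta q\tau/4$.

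The variable $u$ is also uniformly bounded on $\Lambda$. If $q\le q_1$, then (2) and (9) give

$$\int_{-\tau}^0X\,dt=Y(0)-Y(-\tau)-a\int_{-\tau}^0Y\,dt\le2Lr_1+\frac{q\tau}{2}.$$

If $q>q_1$, then $X\le(1-\delta/4)q$. In both cases the bound follows from

$$u(0)=q\int_0^\infty\exp\Big[-q\tau+\int_{-\tau}^0X\,dt\Big]d\tau .$$

*Reduction to a surface.* Set $\psi=u/u_0-1$ and $k=1/u_0$. Then (2) becomes

$$\dot v=v^\perp+f,\qquad \dot\psi=-qk(v)\,\psi+g,\tag{19}$$

where

$$f=\Big(-\frac pL(u-1),\ av_2\Big),\qquad g=-(1+\psi)\,f\cdot\nabla_v\ln u_0 .$$

We cut off $f$ and $g$ smoothly outside $\{|v|\le r_*+\delta/4,\ |\psi|\le C\}$, with $C$ so large that this set contains $\Lambda$. We extend $k$ from this disc to the plane, with bounded derivatives and $k\ge k_0>0$. By (9), $f$ and $g$ are $O(\varepsilon\min(1,q))$ in $C^6$.

We use the graph transform of invariant-manifold theory [14], and give the estimates because uniformity in $q$ is needed. The time-$t$ image of the plane $\psi=0$ is a graph $\psi=h_t(v)$ as long as the solution of

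$$\partial_th+(v^\perp+f)\cdot\nabla h=-qkh+g,\qquad h_0=0,$$

remains smooth. Differentiate this equation $j\le6$ times in $v$. The terms coming from $v^\perp$ rotate the tensor $\nabla^jh$ and preserve its Euclidean norm. While all these derivatives are at most $1$, we therefore have, along characteristics,

$$\frac d{dt}|\nabla^jh|\le-qk_0|\nabla^jh|+C'q\Big(\varepsilon+\sum_{i<j}|\nabla^ih|\Big).$$

By induction on $j$, the derivatives remain $O(\varepsilon)$ for all time.

For any solution of (19), the difference $d=\psi-h_t(v)$ obeys $\dot d=(-qk+O(\varepsilon q))\,d$. Hence $h_t$ converges uniformly to an invariant graph $h$, with $\|h\|_{C^5}=O(\varepsilon)$. The same estimate shows that this graph attracts exponentially and contains every complete bounded solution. In particular, it contains $\Lambda$, and $h(0)=0$.

*The return map.* On the graph, $\dot v-v^\perp$ and $u-u_0$ are $O(\varepsilon)$ in $C^5$ and vanish at $v=0$. The function $H/L^2-|v|^2/2$ is also $O(\varepsilon)$ in $C^5$, and it vanishes to second order. So $H$ increases strictly with $|v|$ along each ray.

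For $|r|\le r_*+\delta/8$, the orbit through $v=(r,0)$ makes one turn in time $T=2\pi+O(\varepsilon)$, without meeting the cut-off. By (7), the change of $H$ during this turn is $\pi br^2D(r)$, where

$$D(r)=\frac1{\pi r^2}\int_0^T\Big[\sigma v_2^2-\frac{(u-1)^2}{u}\Big]dt .$$

As functions of $r$, the quantities $v/r$, $(u-1)/r$ and $T$ differ from their unperturbed values by $O(\varepsilon)$ in $C^2$, including at $r=0$. Equation (11) therefore gives

$$D=\sigma-\Phi+O(\varepsilon)\quad\text{in }C^2.\tag{20}$$

By (14), $D''<0$ on the whole interval. Also $D(\pm r_*)<0$, because $\sigma\le K$ and $\Phi(r_*)\ge K+1$.

Let $\mu,\bar\mu$ be the eigenvalues of the planar flow at the origin. The sign of $D(0)$ is that of $\operatorname{Re}\mu$. By (3), $\Delta=2\operatorname{Re}\mu\,|\mu+\mu_3|^2$, so $D(0)$ has exactly the sign of $\Delta$.

Suppose $\Delta\le0$. A positive zero of $D$ would give a periodic orbit, and hence a negative zero as well. Strict concavity would then force $D(0)>0$. Thus $D<0$ on $(0,r_*]$. Every orbit other than the origin leaves the disc $|v|<r_*$ in backward time, so $\Lambda=\{P_-\}$.

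Suppose $\Delta>0$. Then $D$ has exactly one positive zero, and $D'<0$ there. This gives a hyperbolic attracting cycle, and (20) gives (6). The only complete orbits in the disc are the origin, the cycle, and spirals from the origin to the cycle. If $\Lambda\ne\{P_-\}$, it therefore contains the cycle. Since the cycle attracts a neighbourhood in $\mathbb R^3$, $\Lambda$ equals it. ∎

## V: LARGE AMPLITUDES

It remains to prove that $R_\Lambda\ge\theta z_+$ implies $\Lambda=\{P_+\}$. Averaging is not available here, because $z$ can have large spikes. We first show that such a limit set lies in a thin region along the negative $y$ direction.

Put $\rho^2=2\max_\Lambda M$. We have $x-c=X-q$ and $y=Y-p$, and both $q$ and $p$ are $o(z_+)$. Equation (16), which did not use the upper bound on $R_\Lambda$, gives $\rho\ge R_\Lambda/2\ge\theta z_+/2$. Hence, as $\varepsilon\to0$,

$$\rho\to\infty,\qquad a,\ \ \frac c\rho,\ \ \frac{z_-}{\rho},\ \ \frac b{\rho^2}\ \to\ 0 .$$

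Since $c^2\ge a/\varepsilon$, we also have $1/b\le1/a\le4\varepsilon z_+^2\le\rho^2$ for small $\varepsilon$.

At the minimum of $z$ on $\Lambda$ we have $b=z(c-x)\le z\rho$. Thus, on $\Lambda$,

$$\rho^{-3}\le z\le\rho^2.\tag{21}$$

**Lemma 3.** *Uniformly over such parameters and limit sets,*

$$\max_\Lambda\big|\,y+\sqrt{2M}\,\big|=o(\rho)\qquad(\varepsilon\to0).$$

*Proof.* Take any sequence of such parameters with $\varepsilon\to0$, and any solutions in the corresponding limit sets. Put $\xi=(x-c)/\rho$ and $\eta=y/\rho$. Both are bounded by $1$, and

$$\dot\xi=-\eta-z/\rho,\qquad \dot\eta=\xi+o(1).$$

In particular, $\xi+\int_0^t\eta$ is non-increasing.

By the theorems of Arzelà–Ascoli and Helly, along a subsequence $\eta$ converges locally uniformly and $\xi$ converges pointwise. By (8), we may also assume that $2M/\rho^2$ converges locally uniformly to a constant $m^2$, with $m\ge0$. The integrals of $z/\rho$ over bounded intervals are bounded, so $z/\rho^2\to0$ in $L^1_{\rm loc}$.

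Next, $d(\ln z)/dt>x-c$. Together with (21), this gives $\int_s^t\xi\le5\rho^{-1}\ln\rho\to0$ for all $s<t$. The limits therefore satisfy, almost everywhere,

$$\xi^2+\eta^2=m^2,\qquad \dot\eta=\xi\le0,$$

and $\xi+\int_0^t\eta$ is still non-increasing.

Suppose $\eta(0)>-m$, so that $m>0$. While $|\eta|<m$, the angle $\arccos(\eta/m)$ has slope $1$. Hence $\eta=m$ and $\xi=0$ for almost all sufficiently negative $t$. But then $\xi+\int_0^t\eta$ increases, a contradiction. Thus $\eta(0)=-m$, which proves the lemma. ∎

At the maximum of $M$ on $\Lambda$, Eq. (8) gives $y=-z_-$ or $y=-z_+$. Lemma 3 excludes the first value and shows that $\rho=z_+(1+o(1))$.

Now consider the level $\sqrt{2M}=\frac34z_+$. At points of $\Lambda$ on this level, Lemma 3 gives $-z_+<y<-z_-$, so $\dot M<0$. At large times, the solution that defines $\Lambda$ can therefore cross this level only downward. It also returns arbitrarily near the maximum of $M$, so it eventually stays above the level. Hence $\sqrt{2M}\ge\frac34z_+$ on $\Lambda$, and $y\le-0.7z_+$ there.

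Define

$$w=\ln(z/z_+),\qquad N=w-(y+z_+).$$

By (21), $w=o(z_+)$ on $\Lambda$. We conclude that

$$\Lambda\subset\mathcal U:=\{z>0,\ N>-z_+/3\}.\tag{22}$$

In this region there is an explicit Lyapunov function. Let $q_+=b/z_+=az_-$, and let $H_+$ be the function $H$ centred at $P_+$. Put

$$V=H_+-\tfrac12\gamma N^2,\qquad \gamma=2-\frac{2aq_+}{b(a+q_+)},$$

and

$$S(w)=2\cosh w-2-w^2 .$$

Note that $S>0$ for $w\ne0$.

**Lemma 4.** *There is an absolute constant $\nu_0>0$ such that, if $a\le b$, $z_+\ge8$ and $\nu:=z_-/z_+\le\nu_0$, then on $\mathcal U$*

$$\dot V\le-\tfrac14aN^2-\tfrac15bS(w).\tag{23}$$

*Proof.* Put $E(w)=e^{-w}-1+w\ge0$. Equations (2) and (7), written at $P_+$, give

$$\dot H_+=a(w-N)^2-bw^2-bS,\qquad \dot N=aN-(a+q_+)w+q_+E .$$

Hence

$$\dot V=-(\gamma-1)aN^2-(b-a)w^2+\frac{2q_+(b-a)}{b}\,wN-bS-\gamma q_+NE .$$

We have $7/4\le2-2/z_+\le\gamma\le2$ and $q_+^2=ab\nu$. The term in $wN$ is at most $(b-a)w^2+a\nu N^2$. For $\nu\le\frac14$ it follows that

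$$\dot V\le-\tfrac12aN^2-bS+2q_+E\,\max(-N,0).$$

As $w\to-\infty$, $E/S\to1$. Fix $w_0>0$ such that $E\le\frac65S$ for $w\le-w_0$. The ratio $E^2/S$ tends to $3$ at $w=0$ and to $0$ at $+\infty$. So there is a constant $C_0$ with $E^2\le C_0S$ for $w\ge-w_0$.

If $w\le-w_0$, then $N>-z_+/3$ bounds the last term by $\frac23b\cdot\frac65S=\frac45bS$. If $w\ge-w_0$, the last term is at most

$$\tfrac14aN^2+\frac{4q_+^2E^2}{a}\le\tfrac14aN^2+4C_0\nu\,bS .$$

Both cases give (23), with $\nu_0=\min\{1/4,\,1/(5C_0)\}$. ∎

*Proof of Theorem 2.* For small $\varepsilon$, the hypotheses of Lemma 4 follow from (5) and (9). If $R_\Lambda\ge\theta z_+$, then by (22) the solution eventually remains in a compact subset of $\mathcal U$. LaSalle's invariance principle and (23) give $N=w=0$ on $\Lambda$, that is, $y=-z_+$ and $z=z_+$. Invariance then gives $x=az_+$, so $\Lambda=\{P_+\}$.

By Lemma 1, the only other possibility is $R_\Lambda<Lr_*$, which Lemma 2 settles. Every periodic orbit is its own limit set, so there is no periodic orbit besides the one found in Lemma 2. ∎

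## VI: SUMMARY

For positive parameters, the cubic coefficient (4) shows that a stable Rössler equilibrium always loses stability super-critically at a Hopf point. When $b/c^2$ is small, we have proved that this conclusion is global. Up to and including the threshold, no cycle, torus or chaotic set coexists with the stable equilibrium. Beyond the threshold, throughout the range (5), there is exactly one cycle, and its radius is governed by the summed amplitude equation (13).

The proof gives no numerical value for $\varepsilon_0$, so it does not certify any particular choice of $(b,c)$. We have not determined whether the Corollary holds for all positive parameters, without the smallness of $b/c^2$.

## APPENDIX: DERIVATION OF Eq. (4)

Write $\partial=d/dt$, $W=\omega^2$ and $\alpha=a^2$. From (2),

$$X=(\partial-a)Y,\qquad p(u-1)=-(\partial^2-a\partial+1)Y .$$

Substituting in the last equation of (2) gives

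$$\chi(\partial)Y=\big[(\partial-a)Y\big]\big[(\partial^2-a\partial+1)Y\big].$$

At a Hopf point, $\chi(\mu)=(\mu+\lambda)(\mu^2+W)$, with $W=1+\kappa-\alpha$ and $\lambda=a(1-\kappa)/\kappa$.

Two exponentials with exponents $\mu$ and $\mu'$ interact through

$$B(\mu,\mu')=(\mu-a)(\mu'^2-a\mu'+1)+(\mu'-a)(\mu^2-a\mu+1).$$

We need the values

$$B(i\omega,-i\omega)=-2a,\qquad B_1:=\tfrac12B(i\omega,i\omega)=a(2W-1)+i\omega(1-W+\alpha),$$

$$B_0:=B(0,i\omega)=-a(2-W)+i\omega(1+\alpha),\qquad B_2:=B(2i\omega,-i\omega)=B_0+2i\omega W .$$

At second order, $Y$ acquires the terms $h_0|A|^2$ and $h_2A^2e^{2i\omega t}+\mathrm{c.c.}$, with

$$h_0=-\frac{2a}{\lambda W},\qquad h_2=-\frac{B_1}{3W(\lambda+2i\omega)} .$$

Removing the secular term at third order gives the RG equation

$$2i\omega(\lambda+i\omega)\,\dot A=(h_0B_0+h_2B_2)\,|A|^2A .$$

Therefore

$$\ell=\frac{\operatorname{Im}\big[(\lambda-i\omega)(h_0B_0+h_2B_2)\big]}{2\omega(\lambda^2+W)} .$$

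Substituting $W=1+\kappa-\alpha$, we find

$$\operatorname{Im}\big[(\lambda-i\omega)B_0\big]=\frac{a\omega(1+\alpha-\kappa^2)}{\kappa},\qquad B_1B_2=G_1+3ia\omega G_2,$$

where

$$G_1=\kappa(1+\kappa)(3+2\kappa)-\alpha(7+15\kappa+5\kappa^2)+3\alpha^2(3+\kappa),$$

$$G_2=1+3\kappa+\kappa^2-\alpha(3+\kappa).$$

It follows that

$$\ell=-\frac{a}{2W(\lambda^2+W)}\left[\frac{2(1+\alpha-\kappa^2)}{1-\kappa}+\frac{G_2(\lambda^2-2W)-\lambda G_1/a}{\lambda^2+4W}\right].$$

Over the common denominator $\kappa^2(1-\kappa)(\lambda^2+4W)$, the numerator of the bracket is

$$2(1+\alpha-\kappa^2)\big[\alpha(1-\kappa)^2+4W\kappa^2\big]+(1-\kappa)\Big\{G_2\big[\alpha(1-\kappa)^2-2W\kappa^2\big]-\kappa(1-\kappa)G_1\Big\}.$$

This expands to $(1+\kappa)F$, which proves (4).

As a check, let $a\to0$ with $q$ fixed. Then $\ell\simeq-3a/[2(4+q^2)]$, which agrees with the cubic term of (13) for $R=2|A|$.
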